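# Online Partition Problems: A Black-Box Derandomization

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an online partition problem, items arrive one at a time and each is irrevocably put into a class. The goal is either to complete many classes (as in disjoint set covers or disjoint spanning trees) or to use few feasible classes (as in bin packing).

We prove a derandomization theorem for this family of problems. If a randomized algorithm keeps its ratio on random samples of the input, then a deterministic algorithm attains that ratio up to a factor $1+\varepsilon$. The additive term is linear in the bit length of a single item. There are three main consequences.

- For every covering problem with finitely many possible items, the optimal deterministic and randomized ratios are equal.
- In online bin packing, randomization does not improve the asymptotic ratio on inputs whose item sizes have $o(\mathrm{OPT})$ bits.
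- Disjoint spanning trees, connected spanning subhypergraphs, and bases of a vector space over any field admit deterministic $O(\log^2 r)$-competitive algorithms, where $r$ is the rank. The previous deterministic bound was $O(r)$.

We also show that neither the sampling hypothesis nor the dependence on bit length can be removed. In particular, for matroids given only by a rank oracle, the deterministic ratio is $\Theta(r)$.

## 1 Introduction

We study problems in which a sequence of items must be split into classes. A problem is specified by a universe $U$ of *items*, encoded as nonempty binary strings, and a family $\mathcal F$ of finite multisets of items. A solution gives each input item a color.

- In a *covering problem*, $\mathcal F$ is closed under adding items and $\emptyset\notin\mathcal F$. Its members are called *covers*. The gain is the number of colors whose items form a cover.
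- In a *packing problem*, $\mathcal F$ is closed under removing items and contains all singletons. Every color class must belong to $\mathcal F$. The cost is the number of colors used.

Bin packing is a packing problem. Covering problems include disjoint set covers (DSC), where the items are subsets of $[n]$, and disjoint spanning trees, where the items are edges on the vertex set $[n]$.

**Online Variant.** An online algorithm knows $U$ and $\mathcal F$ and colors each item of the input $\sigma$ on arrival. It is *$c$-competitive* if $\mathrm{ALG}(\sigma)\ge \mathrm{OPT}(\sigma)/c-\beta$ (covering) or $\mathrm{ALG}(\sigma)\le c\cdot\mathrm{OPT}(\sigma)+\beta$ (packing), where the *additive term* $\beta$ does not depend on $\sigma$. For a randomized algorithm, the input is fixed in advance and we take expectations.

**Our Contribution.** Bienkowski, Byrka and Jeż [BBJ25] derandomized an $O(\log^2 n)$-competitive algorithm for DSC, and named a general toolbox for online derandomization as a longer-term goal. We give such a tool for partition problems. It uses the randomized algorithm as a black box and loses only a factor $1+\varepsilon$ in the ratio.

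### 1.1 Offline Scenario: Previous Results

A *polymatroid* of rank $r$ is an integer-valued monotone submodular function $f$ with $f(\emptyset)=0$ and maximum value $r$. Any set of value $r$ is called a *base*. Set covers, connected spanning subgraphs and subhypergraphs, and spanning sets of vectors are all bases of polymatroids.

A maximum family of disjoint bases can be found efficiently in a matroid [Edm65]. In a polymatroid, random coloring gives an $O(\log r)$-approximation [CCV09]. Bin packing has an asymptotic approximation scheme [FL81].

### 1.2 Online Scenario: Previous Results

**Covering.** Emek, Goldbraikh and Kantor [EGK19] gave a randomized $O(\log^2 n)$-competitive algorithm for DSC, and [BBJ25] matched this bound deterministically with additive term $1/4$. Chandrasekaran, Chekuri and Zhu [CCZ25] obtained a randomized ratio of $O(\log^2 r)$ for all polymatroids, using only a value oracle on the items seen so far. To our knowledge, the best deterministic ratio, even for spanning trees, was the $O(r)$ achieved by first fit (see Section 7).

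**Packing.** The best published bounds on the deterministic asymptotic ratio of bin packing are $1.54278$ [BBDEL21] and $1.57829$ [BBDEL18]. Whether randomization helps is a question going back to Chandra [Cha92], who extended the lower bound known at the time to randomized algorithms. We know of no general transfer between the two models.

**Existing Derandomization Tools.** The general theorems of Ben-David et al. [BBKTW94] require an algorithm that is already competitive against an adaptive adversary. The exponential potentials of [AAABN09, BN09, BBJ25] do not, but each is built from the analysis of one particular algorithm.

### 1.3 Our Technical Contribution

Let $b(\sigma)$ be the length of the longest item in $\sigma$. Let $\sigma[p]$ be the random subsequence that keeps each position independently with probability $p$. For $c\ge1$ and $\beta\ge0$, a randomized algorithm $A$ is *$(c,\beta)$-sample-competitive* if, for all $\sigma$ and all $p\in(0,1]$,
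$$\mathbb E[A(\sigma[p])]\ge p\cdot\mathrm{OPT}(\sigma)/c-\beta\quad\text{(covering)},$$
$$\mathbb E[A(\sigma[p])]\le c\cdot p\cdot\mathrm{OPT}(\sigma)+\beta\quad\text{(packing)}.$$
Every competitive algorithm has this property when the optimum scales proportionally under sampling.

The *height* of a packing problem is the largest size of a member of $\mathcal F$. In a covering problem, an item $e$ is *redundant for* a multiset $S$ if $S+e+T\in\mathcal F$ implies $S+T\in\mathcal F$ for every multiset $T$. The height is then the largest length of a sequence in which no item is redundant for its predecessors.

For bases of a polymatroid, an item that does not increase $f$ is redundant by submodularity. Hence the height is at most the rank.

**Theorem 1.** *Fix $\varepsilon\in(0,1]$ and a problem of height at most $r$ that has a $(c,\beta)$-sample-competitive algorithm. There are a deterministic online algorithm DET and a number $\Gamma=(2r/\varepsilon)^{O(1/\varepsilon)}\,(c(\beta+2))^{10}$ such that, for every input $\sigma$,*
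$$\mathrm{DET}(\sigma)\ge \frac{\mathrm{OPT}(\sigma)}{(1+\varepsilon)c}-\Gamma\, b(\sigma)\quad\text{(covering)},$$
$$\mathrm{DET}(\sigma)\le(1+\varepsilon)c\cdot\mathrm{OPT}(\sigma)+\Gamma\, b(\sigma)\quad\text{(packing)}.$$

DET is not told $|\sigma|$, $\mathrm{OPT}(\sigma)$ or $b(\sigma)$. The additive term is only logarithmic in the number of possible items, so the theorem is meaningful even when no item is ever repeated.

**Applications.** We derive the following results, summarized in Table 1.

**Theorem 2.** *If $U$ is finite, then the infimum of the deterministic competitive ratios equals the infimum of the randomized ones. This holds for every covering problem and for every packing problem of finite height.*

In particular, the two optimal ratios of DSC are equal for each $n$.

**Theorem 3.** *Suppose that a randomized online bin packing algorithm has asymptotic ratio $R$. For every $\varepsilon>0$, there are a constant $C$ and a deterministic online algorithm that uses at most $(R+\varepsilon)\,\mathrm{OPT}(\sigma)+C\,b(\sigma)$ bins on every input $\sigma$ with rational sizes.*

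Thus every deterministic lower bound whose item sizes have $o(\mathrm{OPT})$ bits also holds for randomized algorithms. The construction of [BBDEL21] uses far longer numbers and is not covered.

**Theorem 4.** *For every known polymatroid of rank $r\ge2$, a deterministic online algorithm finds $\mathrm{OPT}(\sigma)/O(\log^2r)-r^{O(1)}\,b(\sigma)$ disjoint bases. For vectors in $\mathbb F^r$, over any field $\mathbb F$ and with no bound on precision, the same ratio is attained with additive term $r^{O(1)}$.*

These algorithms need not run in polynomial time. For spanning trees, we also give an efficient algorithm.

**Theorem 5.** *Disjoint spanning trees admit a deterministic polynomial-time $O(\log^2n)$-competitive algorithm with additive term $n^{O(1)}$.*

| Problem | Randomized | Deterministic, previous | Deterministic, new | Additive term |
|---|---|---|---|---|
| any covering problem, finite $U$ | $c$ | | $(1+\varepsilon)c$ | constant |
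| bin packing | $R$ | | $R+\varepsilon$ | $O(b)$ |
| spanning trees, connected subhypergraphs | $O(\log^2 n)$ | $O(n)$ | $O(\log^2 n)$ | $n^{O(1)}$ |
| bases of $\mathbb F^r$ | $O(\log^2 r)$ | $O(r)$ | $O(\log^2 r)$ | $r^{O(1)}$ |
| known polymatroid | $O(\log^2 r)$ | $O(r)$ | $O(\log^2 r)$ | $r^{O(1)}b$ |
| matroid given by a rank oracle | $O(\log^2 r)$ | $O(r)$ | $\Theta(r)$ | any function of $r$ |

*Table 1: Previous and new bounds. The randomized bounds in the last four rows are from [CCZ25]. The last row is proved in Section 7.*

**Technique.** DET runs many copies of $A$, each with a fixed seed, and hands every item to one copy. We want the average copy to perform as if it had a fresh seed and a random sample of the input.

The method of conditional expectations would require the rest of the input. However, a typical copy receives only a few items, so we can list *all its possible futures*. For each future $\tau$, we measure how far the copies would lag behind the ideal random experiment if they all received $\tau$ next.

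When an item $e$ is routed at random, the expected new lag for $\tau$ is a convex combination of the old lags for $\tau$ and for $e\tau$. This identity holds for any algorithm $A$, and it lets one potential control all the lags at once.

### 1.4 Related Work

Choosing actions that do not increase a sum of exponentials is the method of [AAABN09, BN09, BBJ25]. Our new ingredient is the family of quantities placed in the exponents.

Adversarial laws of large numbers [BY20, ABDMNY21] show that a sample of an adaptively chosen stream preserves densities of sets. We need to preserve an arbitrary function of the sample, and we do so on average over many samples. A specific problem in which many bins replace randomness is online multiple knapsack [BPP20].

Our levels generalize the forest indices of Nagamochi and Ibaraki [NI92]. Our windows are a form of the standard doubling technique with a shifted starting point.

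### 1.5 Preliminaries

We write concatenation as juxtaposition and the empty sequence as $\emptyset$. We use Hoeffding's lemma: if $X$ takes values in an interval of length $\ell$, then $\mathbb E[\exp X]\le\exp(\mathbb E[X]+\ell^2/8)$.

In a covering problem of height at most $r$, redundancy has the following properties.

- **(R1)** An item redundant for $S$ is redundant for every superset of $S$.
- **(R2)** If every item of $C$ is redundant for $S$, and $e$ is redundant for $C$, then $e$ is redundant for $S$.
- **(R3)** A minimal cover has at most $r$ items.

Properties (R1) and (R3) are immediate. For (R2), take a cover $S+e+T$, add $C$, remove $e$, and then remove the items of $C$ one by one.

Items redundant for $\emptyset$ are useless. We give them a spare color and ignore them.

**Levels.** In a packing problem, the $t$-th item has *level* $t$. In a covering problem, the level of an item is the smallest $\lambda\ge1$ such that the item is not redundant for the multiset of earlier items of level $\lambda$.

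In both cases, levels are determined online by the input alone, and each level contains at most $r$ items. In a covering problem, an item is redundant for the contents of each lower level.

**Lemma 6.** *Consider a covering problem and let $k=\mathrm{OPT}(\sigma)$. For every $x\ge1$, the items with levels in $[x,(r+1)k]$ contain at least $k-rx$ disjoint covers.*

*Proof.* Take $k$ disjoint minimal covers. By (R3), they meet at most $rk$ levels, so they miss at least $k$ of the first $(r+1)k$ levels. Add to each cover the contents of a different missed level. All items of level above $(r+1)k$ are now redundant and can be removed. Finally, discard the at most $rx$ covers that contain an item of level below $x$. ∎

## 2 Our Algorithm

Fix a $(c,\beta)$-sample-competitive algorithm $A$. It is a distribution over deterministic algorithms $A_\omega$, and we call $\omega$ the *seed*.

The *score* $g(\omega,\rho)$ on a sequence $\rho$ is the gain of $A_\omega$ in a covering problem. In a packing problem, it is $|\rho|$ minus the cost of $A_\omega$. In both cases larger scores are better, and $0\le g(\omega,\rho)\le|\rho|$.

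### 2.1 Definition of RAND

Let $L=\lceil8/\varepsilon\rceil$ and $D=2rL$. Let $s$ be the smallest integer with $D^s\ge D^{L+1}c(\beta+2)$, and set
$$\mu=rD^s,\qquad m=2\mu^2,\qquad \Gamma=m^5.$$
This $\Gamma$ has the size claimed in Theorem 1. Note that $\mu\ge16$ and $D^{s+1}\le m$.

**Windows.** For $i\ge1$, *window* $i$ consists of the items with levels in $[D^{i-L},D^i)$. Every item lies in exactly $L$ windows. Let $\sigma_i$ be the sequence of items of window $i$ seen so far, and put
$$t_i=|\sigma_i|,\qquad N_i=rD^i,\qquad K_i=\lceil D^{i-s}\rceil,\qquad p_i=\frac1{LK_i}.$$
At all times, $t_i\le N_i\le\mu K_i$.

**Copies.** Window $i$ owns $K_i$ copies of $A$. Their seeds $\omega_{i1},\dots,\omega_{iK_i}$ are fixed in Section 2.2, independently of the input. All copies use disjoint sets of colors.

When an item arrives, RAND picks one of its $L$ windows uniformly at random, and then one copy of that window uniformly at random. That copy receives the item and colors it. Thus each copy of window $i$ receives an item of this window with probability $p_i$.

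Let $\rho_{ij}$ be the sequence received so far by copy $j$ of window $i$, and let $G_i=\sum_j g(\omega_{ij},\rho_{ij})$. In a covering problem, the total gain is $\sum_iG_i$. In a packing problem, the total cost is $|\sigma|-\sum_iG_i$.

### 2.2 Constructing the Potential

**Futures and Lags.** Let $\mathcal T_i$ be the set of all sequences of at most $m$ items, each of length at most $K_i/m^4$. It is finite and contains $\emptyset$. We call its members *futures* and write $Z_i=|\mathcal T_i|$.

Define the truncated score by $g_i(\omega,\rho)=g(\omega,\rho)/m$ if $\rho\in\mathcal T_i$, and $g_i(\omega,\rho)=0$ otherwise. It lies in $[0,1]$. For any finite sequence $\tau$, the *lag* is
$$\Delta_i(\tau)=\mathbb E\big[g_i(\omega,\ \sigma_i[p_i]\,\tau)\big]-\frac1{K_i}\sum_{j=1}^{K_i}g_i(\omega_{ij},\ \rho_{ij}\,\tau).$$
The expectation is over a fresh seed and a fresh sample, so the lag is determined by the current state. If $\tau\notin\mathcal T_i$, then $\Delta_i(\tau)=0$.

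**The Potential.** With $\eta_i=K_i/(\mu m)$, let
$$\Psi_i=\frac1{Z_i}\sum_{\tau\in\mathcal T_i}\exp\big(\eta_i\Delta_i(\tau)\big),\qquad \Phi_i=\exp(-t_i/m^3)\cdot\big(\Psi_i+p_i(N_i-t_i)\big).$$
Writing $\Phi_i^0$ for the initial value of $\Phi_i$, we define
$$\Phi=\sum_{i\ge1}2^{-i}\,\Phi_i/\Phi_i^0.$$
All terms are positive, initially $\Phi=1$, and each arrival affects only $L$ terms.

**Fixing the Seeds.** Suppose that the seeds of window $i$ are drawn independently. Before any item arrives, $\eta_i\Delta_i(\tau)$ is a sum of $K_i$ independent variables of mean zero, each confined to an interval of length $1/(\mu m)$. By Hoeffding's lemma,
$$\mathbb E[\Psi_i]\le\exp\big(K_i/(8\mu^2m^2)\big)=\exp\big(K_i/(4m^3)\big).$$
We fix seeds for which the initial value of $\Psi_i$ satisfies this bound. As $p_iN_i\le\mu$, we obtain
$$\Phi_i^0\le(1+\mu)\exp\big(K_i/(4m^3)\big).\tag{1}$$

### 2.3 Relating the Potential to Performance

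A small potential forces the copies of each large window to do nearly as well as the ideal experiment. We prove this in Section 3.

**Lemma 7.** *Suppose that $\Phi\le1$ at the end of the input $\sigma$. Then every window with $K_i\ge m^4\,b(\sigma)$ satisfies*
$$G_i\ge K_i\cdot\big(\mathbb E[g(\omega,\sigma_i[p_i])]-2\big).$$

**Lemma 8.** *Every execution of RAND that ends with $\Phi\le1$ satisfies the bound of Theorem 1.*

*Proof.* Let $k=\mathrm{OPT}(\sigma)$. Put $X=k$ in a covering problem and $X=|\sigma|$ in a packing problem. In both cases $X\le rk$.

If $X<\Gamma\,b(\sigma)$, the bound is trivial. Otherwise, let $a$ be the integer with $D^a\le X<D^{a+1}$. Then $D^{a-s}>X/D^{s+1}\ge m^4\,b(\sigma)$. So for all $i\ge a$ we have $K_i=D^{i-s}$, and Lemma 7 applies. The choice of $s$ gives
$$(\beta+2)\sum_{i=a}^{a+L}K_i\le2(\beta+2)D^{a+L-s}\le\frac{2D^{a-1}}{c}=\frac{D^a}{rLc}\le\frac k{Lc}.\tag{2}$$

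*Covering.* Each of the $L-2$ windows $i\in\{a+2,\dots,a+L-1\}$ contains all levels in $[D^{a-1},D^{a+2})$. We have $D^{a+2}>(r+1)k$ and $rD^{a-1}\le k/L$, so Lemma 6 yields $\mathrm{OPT}(\sigma_i)\ge(1-1/L)k$. By Lemma 7, sample-competitiveness, and $K_ip_i=1/L$,
$$G_i\ge\frac{(1-1/L)k}{Lc}-(\beta+2)K_i.$$
Summing over these windows and using (2), the gain is at least $(1-4/L)k/c\ge k/((1+\varepsilon)c)$.

*Packing.* Since $\mathrm{OPT}(\sigma_i)\le k$, the same reasoning gives, for $i\ge a$,
$$G_i\ge\frac{|\sigma_i|-ck}{L}-(\beta+2)K_i.$$
An item of level at least $D^{a-1}$ has all its $L$ windows among $a,\dots,a+L$. At most $D^{a-1}\le k/L$ items have a lower level. Hence $\sum_{i=a}^{a+L}|\sigma_i|\ge L\,(|\sigma|-k/L)$. By (2), the cost is at most
$$|\sigma|-\sum_{i=a}^{a+L}G_i\le\frac kL+\frac{(L+1)ck}{L}+\frac k{Lc}\le\Big(1+\frac3L\Big)ck\le(1+\varepsilon)ck.\qquad∎$$

### 2.4 Derandomization of RAND

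The remaining ingredient is proved in Section 4.

**Lemma 9.** *Fix any history and any next item. Let $\Phi'$ be the potential after RAND routes this item. Then $\mathbb E[\Phi']\le\Phi$, where the expectation is over this single routing decision.*

DET considers the finitely many copies that RAND could choose. It gives the item to one that minimizes the new potential.

*Proof of Theorem 1.* By Lemma 9, no step of DET increases $\Phi$. Its run is therefore an execution of RAND that ends with $\Phi\le1$, and Lemma 8 applies. ∎

## 3 Bounding the Lag

*Proof of Lemma 7.* We drop the index $i$ from $K,Z,\eta,\Delta,p$ and $t$. Since $\Phi\le1$, we have $\Phi_i\le2^i\Phi_i^0$. Keeping only the term $\tau=\emptyset$ of $\Psi_i$ gives
$$\eta\,\Delta(\emptyset)\le\ln Z+t/m^3+i+\ln\Phi_i^0.$$
Let $x=K/m^3$. As $K\ge m^4$, we have $x\ge m$ and $K\le x^4$. We bound the four terms in turn.

- Counting strings gives $Z\le2^{(K/m^4+1)m}$, so $\ln Z\le x+m\le2x$.
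- Since $t\le\mu K$, we have $t/m^3\le\mu x$.
- We have $i=s+\log_DK\le m+4\log_2x\le5x$.
- By (1), $\ln\Phi_i^0\le\mu+x/4\le2x$.

Thus $\eta\,\Delta(\emptyset)\le(\mu+9)x\le2\mu x$. Since $\eta=xm^2/\mu=2\mu xm$, we conclude that $\Delta(\emptyset)\le1/m$.

It remains to undo the truncation. Let $Y=\sigma_i[p]$. Its length is binomial with mean at most $\mu$, so $\mathbb E[|Y|^2]\le\mu^2+\mu\le m$.

All input items have length at most $K/m^4$, so $Y\notin\mathcal T_i$ only when $|Y|>m$. Hence $g(\omega,Y)-m\,g_i(\omega,Y)\le|Y|^2/m$, and the right side has expectation at most $1$. Therefore
$$\frac{G_i}K\ge\frac mK\sum_jg_i(\omega_{ij},\rho_{ij})=m\,\mathbb E[g_i(\omega,Y)]-m\,\Delta(\emptyset)\ge\mathbb E[g(\omega,Y)]-2.\qquad∎$$

## 4 Controlling the Potential

*Proof of Lemma 9.* Let $e$ be the new item. Windows that do not contain $e$ are unaffected. Fix a window $i$ that contains it. We drop the index $i$ where no confusion arises and mark new values by primes.

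Let $Y$ be a $p$-sample of the window before $e$ arrives. A $p$-sample of the extended window is $Y$ with probability $1-p$ and $Ye$ with probability $p$. So, whatever RAND does, the first term of $\Delta'(\tau)$ equals
$$(1-p)\,\mathbb E[g_i(\omega,Y\tau)]+p\,\mathbb E[g_i(\omega,Ye\tau)].$$
Copy $j$ receives $e$ with probability $p$, so
$$\mathbb E[g_i(\omega_j,\rho_j'\tau)]=(1-p)\,g_i(\omega_j,\rho_j\tau)+p\,g_i(\omega_j,\rho_je\tau).$$
Averaging over $j$ and subtracting gives the key identity
$$\mathbb E[\Delta'(\tau)]=(1-p)\,\Delta(\tau)+p\,\Delta(e\tau).\tag{3}$$

At most one copy changes, so $\eta\Delta'(\tau)$ is confined to an interval of length $2\eta/K=2/(\mu m)$. One eighth of the square of this length is $1/m^3$. Hoeffding's lemma, (3) and convexity yield
$$\mathbb E\big[\exp(\eta\Delta'(\tau))\big]\le\exp(1/m^3)\Big((1-p)\exp(\eta\Delta(\tau))+p\exp(\eta\Delta(e\tau))\Big).\tag{4}$$

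The map $\tau\mapsto e\tau$ is injective, and $\Delta(e\tau)=0$ whenever $e\tau\notin\mathcal T_i$. Consequently,
$$\sum_{\tau\in\mathcal T_i}\exp(\eta\Delta(e\tau))\le Z\Psi+Z.$$
Averaging (4) over $\mathcal T_i$ now gives
$$\mathbb E[\Psi']\le\exp(1/m^3)\,(\Psi+p).\tag{5}$$
Since $N-t-1\ge0$, it follows that
$$\mathbb E[\Phi_i']\le\exp(-t/m^3)\big(\Psi+p+p(N-t-1)\big)=\Phi_i.$$
Summing over the windows with their weights proves the lemma. ∎

## 5 Applications

### 5.1 Finite Universes

**Lemma 10.** *Consider a problem of height at most $r$ and an input $\sigma$ with at most $d$ distinct items. Let $\delta>0$, $x=p\cdot\mathrm{OPT}(\sigma)$ and $\gamma=dr/\delta+(d+1)^r$. Then $\mathbb E[\mathrm{OPT}(\sigma[p])]$ is at least $(1-\delta)x-\gamma$ in a covering problem, and at most $(1+\delta)x+\gamma$ in a packing problem.*

*Proof.* Take an optimal solution. In the covering case, keep only its covers and make them minimal. Each class is now one of at most $(d+1)^r$ multisets. Suppose that multiset $C$ occurs $k_C$ times, and that item $u$ occurs $n_u$ times in all classes together. Then $\sum_upn_u\le rx$.

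Let $X_u$ be the number of these occurrences of $u$ that are sampled, and let $V=\sum_u|X_u-pn_u|$. By the Cauchy–Schwarz inequality,
$$\mathbb E[V]\le\sum_u\sqrt{pn_u}\le\sqrt{drx}\le\delta x+dr/\delta.$$

For covering, try to build $\lfloor pk_C\rfloor$ copies of each $C$ from the sample. At most $V$ items are missing, and each spoils at most one cover. For packing, reserve $\lceil pk_C\rceil$ copies of each $C$. At most $V$ sampled items are left over, and each gets its own color. ∎

*Proof of Theorem 2.* A covering problem on a finite universe has finitely many minimal covers, by Dickson's lemma. An item is therefore redundant once sufficiently many copies of it are present, so the height is finite.

Apply Lemma 10 with $d=|U|$. It shows that a $c$-competitive randomized algorithm is $(c',\beta')$-sample-competitive for every $c'>c$ and a suitable $\beta'$. As $b(\sigma)$ is bounded, Theorem 1 gives deterministic ratios arbitrarily close to $c$. ∎

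### 5.2 Bin Packing

*Proof of Theorem 3.* Let $1/\delta\ge2$ be an integer. We first restrict the universe to sizes at least $\delta^2$, so that the height is $r=\delta^{-2}$. On this universe, a bounded optimum implies a bounded input length. Hence the given algorithm is $(R+\delta)$-competitive.

We verify sample-competitiveness by linear grouping [FL81]. Let $d=r/\delta$. Sort $\sigma$ by non-increasing size and cut it into groups of $\lceil|\sigma|/d\rceil$ items, the last possibly smaller. Round every item up to the largest size in its group, obtaining an input $\sigma'$ with at most $d$ distinct items.

Each rounded group except the first fits into the places occupied by the preceding unrounded group. Thus
$$\mathrm{OPT}(\sigma')\le\mathrm{OPT}(\sigma)+\lceil|\sigma|/d\rceil\le(1+\delta)\,\mathrm{OPT}(\sigma)+1.$$
By Lemma 10,
$$\mathbb E[\mathrm{OPT}(\sigma[p])]\le\mathbb E[\mathrm{OPT}(\sigma'[p])]\le(1+\delta)^2\,p\cdot\mathrm{OPT}(\sigma)+O_\delta(1).$$
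Theorem 1, applied with accuracy $\delta$, gives a deterministic algorithm DET with ratio $(1+\delta)^3(R+\delta)$ and additive term $O(b(\sigma))$ on the restricted universe.

Items smaller than $\delta^2$ are placed by next fit into containers of size $\delta$. When a container is opened, we pass it to DET as an item of size $\delta$. Every container but the last is filled above $\delta-\delta^2$. So the modified input has total size at most $\mathrm{OPT}(\sigma)/(1-\delta)+\delta$.

To bound its optimum, pack the large items optimally and add the containers by first fit. If this opens a new bin, then all bins but one are filled above $1-\delta$. The modified optimum is therefore at most $\mathrm{OPT}(\sigma)/(1-\delta)^2+2$. Choosing $\delta$ small enough completes the proof. ∎

### 5.3 Polymatroid Bases

We need a sample-competitive algorithm. The one below is a variant of those in [EGK19, CCZ25], with levels serving as estimates of the optimum. The sampling bound (7) follows [CCV09].

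**Lemma 11.** *Every polymatroid of rank $r\ge2$ has an $(O(\log^2r),1)$-sample-competitive algorithm.*

*Proof.* Let $h=\lceil\log_2(256r^2)\rceil$. For $j\ge0$, palette $j$ has $2^j$ colors and rate $q_j=1/(h2^j)$. An item of level $\lambda$ is *eligible* for palette $j$ if $1/(16r)<\lambda q_j\le16r$. This holds for at most $h$ palettes.

The algorithm computes levels in its own input. It gives the item each color of each eligible palette $j$ with probability $q_j$. These probabilities sum to at most $1$, and the remaining probability goes to a spare color.

Fix an input $\rho$ and a color of palette $j$, and write $q=q_j$. We claim that
$$\Pr[\text{the color forms a base}]\ge\Pr[\rho[q]\text{ is a base}]-1/8.\tag{6}$$
The color class is distributed as the eligible part of $X=\rho[q]$. At most $1/(16q)$ items have too low a level, so $X$ contains one of them with probability at most $1/16$.

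Let $\Lambda=16r/q$, and call an item of $\rho$ *high* if its level exceeds $\Lambda$. Let $X_\ell$ consist of the items of $X$ with level at most $\ell$. Call a level $\ell\le\Lambda$ *open* if some high item is not redundant for $X_{\ell-1}$.

By (R2), an open level $\ell$ contains an item that is not redundant for $X_{\ell-1}$. Given $X_{\ell-1}$, this item is sampled with probability $q$, and then $f(X_\ell)>f(X_{\ell-1})$. So the expected number of open levels is at most $r/q$.

If some high item is not redundant for $X_\Lambda$, then all $\Lambda$ levels are open, by (R1). By Markov's inequality, this has probability at most $1/16$. Outside the two bad events, the eligible part of $X$ is a base whenever $X$ is. This proves (6).

Now let $\sigma$ contain $k=\mathrm{OPT}(\sigma)$ disjoint bases. For any base $B$, set $S$ and rate $\theta$, submodularity gives $\mathbb E[f(S+B[\theta])]-f(S)\ge\theta\,(r-f(S))$. Sampling the $k$ bases one after another, we get
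$$\Pr[\sigma[\theta]\text{ is not a base}]\le\mathbb E[r-f(\sigma[\theta])]\le r\exp(-\theta k).\tag{7}$$

Put $x=pk/(h\ln(8r))$. If $x\ge1$, choose $j$ with $x/2<2^j\le x$, so that $pq_jk\ge\ln(8r)$. Apply (6) to $\rho=\sigma[p]$ and (7) to $\theta=pq_j$. Each color of palette $j$ then forms a base with probability at least $3/4$, so the expected gain is at least $x/3$.

If $x<1$, the gain is trivially at least $x/3-1$. The lemma follows with $c=3h\ln(8r)$. ∎

*Proof of Theorem 4.* The first statement follows from Lemma 11 and Theorem 1 with $\varepsilon=1$. The second requires a potential that ranges over infinitely many futures. We construct it in Appendix A.1. ∎

## 6 Spanning Trees in Polynomial Time

For graphs there are few distinct items, so we can replace the potential by an explicit schedule for parallel edges.

Let $M$ be the smallest power of two with $M\ge\max\{n^2,8\}$. A *slot* is a pair $(uv,a)$, where $uv$ is a pair of vertices and $1\le a<M$. We view a set of slots as a multigraph on $[n]$. The following lemma is proved in Appendix A.2.

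**Lemma 12.** *In time $n^{O(1)}$, one can construct sets of slots $S_1,\dots,S_P$ and an integer $d=O(P\log n/M)$ with two properties. Every slot lies in at most $d$ of the sets. For every $(M/2)$-edge-connected set $H$ of slots, at least half of the graphs $H\cap S_y$ are connected.*

*Proof of Theorem 5.* Let $h=\log_2M$. The $t$-th arriving copy of an edge $uv$ belongs to *scale* $j\ge0$ if $2^j<t\le M2^j$ and $t\equiv j\pmod h$. The first condition holds for at most $h$ consecutive values of $j$, so a copy belongs to at most one scale.

Scale $j$ uses the colors $(j,y,z)$ with $1\le y\le P$ and $1\le z\le z_j=\lfloor2^j/(hd)\rfloor$. For each slot $(uv,a)$, at least $\lfloor2^j/h\rfloor\ge dz_j$ values $t\in(a2^j,(a+1)2^j]$ belong to scale $j$. To the corresponding copies of $uv$ we assign, in lexicographic order, all colors $(j,y,z)$ with $(uv,a)\in S_y$. All other copies get a spare color. This rule is deterministic and runs in polynomial time.

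Let $k=\mathrm{OPT}(\sigma)$. We may assume $k\ge M$, and we choose $j$ with $M2^j\le k<M2^{j+1}$. Let $n_{uv}$ be the final multiplicity of $uv$, and let $H$ consist of the slots $(uv,a)$ with $(a+1)2^j\le n_{uv}$.

The pair $uv$ contributes at least $\min\{n_{uv}/2^j,M\}-2$ slots to $H$. Every cut contains at least $k$ input edges and at most $n^2/4$ vertex pairs. It therefore contains at least $M-n^2/2\ge M/2$ slots of $H$.

Color $(j,y,z)$ contains an edge for every slot in $H\cap S_y$. By Lemma 12, the gain is at least
$$\frac{z_jP}2\ge\frac{kP}{4Mhd}-P=\frac{k}{O(\log^2n)}-n^{O(1)}.\qquad∎$$

## 7 Limits of Derandomization

**Sample-Competitiveness.** Ordinary competitiveness does not suffice in Theorem 1.

**Proposition 13.** *Some packing problem of height 2 has randomized ratio below $3/2$, although every deterministic algorithm pays $\frac32\mathrm{OPT}$ on arbitrarily long inputs with $b(\sigma)=O(\log\mathrm{OPT})$.*

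*Proof.* The items are the vertices of countably many disjoint paths $v_1v_2v_3v_4v_5$, with the paths numbered in binary. A class is feasible if it has at most one item or consists of two adjacent vertices. The cost is thus $|\sigma|$ minus the size of a matching built online.

For some $\delta\in(0,1/2)$, there is a randomized algorithm for matching under general vertex arrivals that finds, in expectation, a $(1/2+\delta)$-fraction of the maximum matching size $\nu$ [GKMSW19]. Since $\nu\le|\sigma|/2$, its expected cost is at most
$$|\sigma|-(1/2+\delta)\nu\le(3/2-\delta)(|\sigma|-\nu)=(3/2-\delta)\,\mathrm{OPT}(\sigma).$$

Against a deterministic algorithm, present $v_2,v_4,v_3$. If $v_3$ joins $v_2$, present $v_1$. If it joins $v_4$, present $v_5$. Otherwise, present nothing more. In each case, the algorithm uses three colors where two suffice. Repeat this on successive paths. ∎

**Bit Length and Oracles.** The linear dependence on $b(\sigma)$ is optimal up to a logarithmic factor. Moreover, for vectors it is essential that the algorithm sees their coordinates.

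**Theorem 14.** *Let $r\ge4$.*

1. *There is a polymatroid of rank $r$ on which every deterministic algorithm with ratio $c\le(r-1)/4$ needs additive term $\Omega(b/(c\log b))$ for items of length at most $b$, as $b\to\infty$.*
2. *If a matroid of rank $r$ is accessible only through a rank oracle on the items seen so far, then the optimal deterministic ratio is between $(r-1)/2$ and $r$. The lower bound holds for matroids representable over $\mathbb Q$ and for any additive term depending only on $r$.*

*Proof.* The items are the *points* $1,2,\dots$ and one *special* item $x_{\mathcal P}$ for every partition $\mathcal P$ of a set $[N]$ into parts of size at most $r-2$. Points beyond $N$ count as singleton parts. The item $x_{\mathcal P}$ is encoded with $O(N\log N)$ bits. For a set $S$ of points, let
$$f(S)=\min\{|S|,r\},\qquad f(S+x_{\mathcal P})=r-2+\min\{2,\ \text{number of parts met by }S\}.$$
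Sets containing two distinct special items have value $r$. This function is monotone.

On finitely many points and one special item, $f$ has a linear representation. Map point $i$ to $(1,a_i,y_i)\in\mathbb Q^r$, where $a_i$ is the number of its part and $y_i\in\mathbb Q^{r-2}$ is generic. Map $x_{\mathcal P}$ to the span of the last $r-2$ unit vectors. Any $r$ points meet two parts, so their determinant is a nonzero polynomial in the $y_i$. They are therefore independent, and the ranks agree with $f$.

It remains to check $f(S+e)+f(S+e')\ge f(S+e+e')+f(S)$ when $S+e+e'$ contains at least two special items. This is clear if a term on the left equals $r$. Otherwise, $e$ and $e'$ are special, and $S$ is a set of at most $r-2$ points. The inequality then reads $2(r-2)\ge r$ if $S=\emptyset$, and $2(r-1)\ge r+|S|$ otherwise. Both hold, so $f$ is a polymatroid.

The adversary presents the points $1,\dots,N$, for an even $N\ge2r$. The color classes of size at most $r-2$ become parts of $\mathcal P$, and all other points become singletons. The adversary then presents $N/2$ copies of $x_{\mathcal P}$.

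No part has more than $N/2$ points, so the points can be split into pairs that each meet two parts. Hence $\mathrm{OPT}\ge N/2$. On the other hand, a color can form a base only if it has at least $r-1$ points, so the gain is at most $N/(r-1)$. For $c\le(r-1)/4$, this forces an additive term of at least $N/(4c)$, which proves the first statement.

For the second statement, use the linear representation and replace each copy of $x_{\mathcal P}$ by its $r-2$ unit vectors. While the points are arriving, the oracle answers do not depend on $\mathcal P$. So the same argument applies, and we let $N\to\infty$.

For the upper bound, use first fit: give each item the first color whose rank it increases. Let $\lambda$ be the first color that does not become a base. Every base has an item outside the span of this color, and all such items have smaller colors. Thus $\mathrm{OPT}\le r(\lambda-1)$, while the gain is at least $\lambda-1$. ∎

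**Polynomial Additive Terms.** The constant additive term that [BBJ25] achieve for DSC is impossible for spanning trees at a polylogarithmic ratio.

**Proposition 15.** *A deterministic algorithm for disjoint spanning trees with ratio $c$ and additive term $\beta$ satisfies $c(\beta+1)=\Omega(\sqrt n)$.*

*Proof.* Let $k$ be the largest integer with $k(k+1)\le n-2$. Present $k$ copies of an edge $uv$. The vertex $u$ gets no further edges, so only the colors used now can become connected.

Next, present one edge from $v$ to each remaining vertex. Group these edges by color, merging all colors absent from $uv$ into one group. Some group has at least $k$ edges. Let $X$ be the set of their endpoints other than $v$.

Finally, present $k$ copies of a spanning tree of $X$ and $k$ copies of a spanning tree of $[n]\setminus(X\cup\{u\})$. The optimum is $k$. At most one color appears both at $u$ and on an edge leaving $X$, so $1\ge k/c-\beta$. ∎

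## 8 Conclusions

A deterministic algorithm can distribute its input among copies of a randomized algorithm so that they perform, on average, as they would on random samples. The only properties of the score used in Lemmas 7 and 9 are the bounds $0\le g(\omega,\rho)\le|\rho|$. These lemmas may therefore apply to other problems whose solutions can be combined side by side.

Two questions remain. The first is whether Theorem 4 has a polynomial-time version for hypergraph connectivity or for vectors. The second is whether the term $C\,b(\sigma)$ in Theorem 3 can be replaced by a constant. By that theorem, any advantage of randomization in bin packing must come from inputs in which a single item size takes $\Omega(\mathrm{OPT})$ bits to write down.

## A Proofs of Technical Claims

### A.1 Vectors over an Arbitrary Field

We prove the second statement of Theorem 4. Let $U=\mathbb F^r$ and $\varepsilon=1$, and let $A$ be the algorithm of Lemma 11. Its seed consists of one independent uniform number for each input position.

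A vector is redundant for $S$ exactly when it lies in the span of $S$. Hence $g(\omega,\rho)$ depends only on $\omega$ and on the matroid that $\rho$ induces on its positions.

Fix a window $i$, and now let $\mathcal T_i$ contain *all* sequences of at most $m$ vectors. The truncated score and the lags are defined as before.

**Classes and Weights.** For a sequence $\pi$, call two futures $\tau,\tau'$ of equal length *$\pi$-equivalent* if $\pi\tau$ and $\pi\tau'$ induce the same matroid. Write $[\tau]_\pi$ for the class of $\tau$. There are finitely many classes, and the lag is constant on each $\sigma_i$-class. For $|\tau|<m$, the map $[\tau]_{\pi e}\mapsto[e\tau]_\pi$ is well defined and injective, because both classes record the matroid of $\pi e\tau$.

For a $\pi$-class $X$, define
$$w_0(\pi,X)=1,\qquad w_{d+1}(\pi,X)=\max_{e\in U}\ \sum_{Y}w_d(\pi e,Y),\tag{8}$$
where $Y$ ranges over the $\pi e$-classes contained in $X$. The maximum exists because it is taken over a bounded set of integers. By induction, the weights are non-decreasing in $d$ and do not depend on the order of $\pi$. We claim that
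$$w_d(\pi e,[\tau]_{\pi e})\le w_d(\pi,[e\tau]_\pi)\qquad\text{for }|\tau|<m.\tag{9}$$
This is clear for $d=0$. For the inductive step, let $e'$ attain the maximum defining the left side. The classes $[\tau']_{\pi e'e}$ in the resulting sum map injectively to classes $[e\tau']_{\pi e'}$ contained in $[e\tau]_\pi$. By the inductive hypothesis for the prefix $\pi e'$, this map does not decrease weights. So the same $e'$ gives a sum at least as large on the right side.

**The New Potential.** Set
$$Z=\sum_Xw_N(\emptyset,X),\qquad\Psi=\frac1Z\sum_Xw_{N-t}(\sigma_i,X)\exp(\eta\Delta(X)),$$
where the sums range over $\emptyset$-classes and $\sigma_i$-classes, respectively. By (8), the total weight never exceeds $Z$. Initially $\Psi$ is a weighted average, so seeds satisfying (1) exist as before.

When $e$ arrives, sum (4) over representatives of the new classes, with their new weights.

- The terms $\exp(\eta\Delta(\tau))$ total at most $Z\Psi$, by (8).
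- The terms $\exp(\eta\Delta(e\tau))$ with $|\tau|<m$ total at most $Z\Psi$, by (9), injectivity and monotonicity in $d$.
- The terms $\exp(\eta\Delta(e\tau))$ with $|\tau|=m$ total at most $Z$, because these lags vanish.

Thus (5), and with it Lemma 9, remains valid.

**Bounding $Z$.** We adapt the linear independence argument of [RBG01] to decision trees. Fix $\ell\le m$ and view a future $\tau$ of length $\ell$ as a point of $\mathbb F^{r\ell}$.

Consider the following decision tree. Starting with $\pi=\emptyset$, it tests every minor of the matrix $\pi\tau$ for being zero, which identifies the class of $\tau$. While $|\pi|<N$, it appends to $\pi$ a fixed vector attaining the maximum that defines $w_{N-|\pi|}$ for this class, and tests the new minors.

The number of reachable leaves is at least the total initial weight of the classes of length $\ell$. Each path tests at most $Q=2^r(N+m+1)^r$ polynomials in the coordinates of $\tau$, each of degree at most $r$.

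For each reachable leaf, pick a point reaching it, and take the product of the tested polynomials that are nonzero at this point. When two paths split at a test, the product from the nonzero branch vanishes at the point from the zero branch. With the leaves in lexicographic order, the evaluation matrix is therefore triangular with a nonzero diagonal.

So the products are linearly independent. They have degree at most $rQ$ in $r\ell$ variables, which gives $Z\le(m+1)(rQ+1)^{rm}$.

Since $r^2\le m$ and $N\le\mu K$, we get $\ln Z=O(m^2\log K)$ for $K\ge m$. Hence there is an absolute constant $C\ge1$ such that $\ln Z\le2K/m^3$ whenever $K\ge Cm^6$. This is the only bound on $Z$ used in Section 3, and futures are no longer restricted by bit length. Lemmas 7 and 8 therefore hold with $Cm^2$ in place of $b(\sigma)$. The additive term is $Cm^7=r^{O(1)}$. ∎

### A.2 Proof of Lemma 12

Analyzing pseudorandom edge sampling through a reweighting with small leverage scores is an idea of Putterman, Vadhan and Zaripov [PVZ26]. We obtain the weights by a scaling argument in the style of [Bar98]. We then use a matrix form of the expander hitting argument [AKS87]; see also [GLSS18].

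**Construction.** Let $q=8/M$. Identify the slots with distinct elements of the field with $M^2$ elements, and fix a subset $B$ of this field of size $8M$. For a pair $v=(\alpha,\alpha')$ of field elements, let $R_v$ contain the slots $e$ with $\alpha e+\alpha'\in B$. For uniform $v$, the events $e\in R_v$ are pairwise independent and have probability $q$.

On the $M^4$ pairs $v$, take an explicit regular undirected multigraph of constant degree whose nontrivial normalized eigenvalues have absolute value at most $1/4$. A constant power of the Margulis–Gabber–Galil graph [GG81] has this property.

Let $\ell=\lceil\log_{4/3}(2n)\rceil$. For every walk $v_0,\dots,v_\ell$, counted with multiplicity, include $R_{v_0}\cup\dots\cup R_{v_\ell}$ in the list of sets. Then $P=n^{O(1)}$, and each slot lies in at most $d=(\ell+1)qP$ sets.

**Reweighting.** By the theorem of Tutte and Nash-Williams, a $2\kappa$-edge-connected multigraph has $\kappa$ edge-disjoint spanning trees. We may therefore assume that $H$ is a disjoint union of $\kappa=M/4$ spanning trees.

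Let $a_e\in\mathbb R^{n-1}$ be the signed incidence vector of $e$ with the last coordinate deleted. For $y\in\mathbb R^H$, put $\Lambda(y)=\sum_e\exp(y_e)\,a_ea_e^\top$. By the matrix-tree theorem, $\det\Lambda(y)$ is the sum of $\exp(\sum_{e\in T}y_e)$ over all spanning trees $T$ of $H$. Considering the heaviest of the $\kappa$ disjoint trees shows that
$$\varphi(y)=\ln\det\Lambda(y)-\frac1\kappa\sum_ey_e\ge0.$$
Hence $\varphi(y)+\kappa^{-1}\sqrt{1+\|y\|^2}$ has a minimizer, and there $\|\nabla\varphi\|\le1/\kappa$. At this point, put $u_e=\exp(y_e/2)\,\Lambda(y)^{-1/2}a_e$. As $\partial\varphi/\partial y_e=\|u_e\|^2-1/\kappa$, we obtain
$$\sum_eu_eu_e^\top=I,\qquad\|u_e\|^2\le2/\kappa=q.$$
A subgraph of $H$ is connected exactly when its vectors $u_e$ span $\mathbb R^{n-1}$.

**One Step.** Let $X_v=q^{-1}\sum_{e\in H\cap R_v}u_eu_e^\top$, and let $Q_v$ be the orthogonal projection onto its kernel. We have $\mathbb E[X_v]=I$. By pairwise independence,
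$$\mathbb E[X_v^2]=I+(1/q-1)\sum_e\|u_e\|^2u_eu_e^\top\preceq2I.$$
Since $Q_v\preceq(I-X_v/2)^2$, it follows that $\mathbb E[Q_v]\preceq I/2$.

**The Walk.** Consider functions $F$ from the pairs $v$ to $(n-1)\times(n-1)$ matrices, with norm given by $\|F\|^2=\mathbb E_v\|F(v)\|_{\mathrm F}^2$. We use three operators on this space: the orthogonal projection $(\Pi F)(v)=Q_vF(v)Q_v$, the operator $W$ that averages over neighbors in the expander, and the orthogonal projection $J$ onto constant functions. We have $\|W-J\|\le1/4$.

For constant $F$, we have $\|\Pi F\|^2\le\mathbb E_v\|Q_vF\|_{\mathrm F}^2\le\|F\|^2/2$. Thus $\|\Pi J\Pi\|=\|\Pi J\|^2\le1/2$, and so $\|\Pi W\Pi\|\le3/4$. Let $\mathbf I$ be the constant function equal to $I$. For a random walk,
$$\mathbb E\,\|Q_{v_0}\cdots Q_{v_\ell}\|_{\mathrm F}^2=\big\langle\mathbf I,(\Pi W\Pi)^\ell\,\mathbf I\big\rangle\le(n-1)(3/4)^\ell\le1/2.$$

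If the walk yields a disconnected subgraph of $H$, then some unit vector is fixed by all of $Q_{v_0},\dots,Q_{v_\ell}$. The squared norm on the left is then at least $1$. By Markov's inequality, this happens for at most half of the walks. ∎
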